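\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the effective cone of $\PP^n$ blown-up at $n+k$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a non-emptiness criterion for linear systems of degree $d$ in $\PP^n$
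with arbitrary multiplicities $m_i$ at $s=n+k$ general points, for all $n$ and
all $k\ge4$. It compares the level $(s-2)d-\sum m_i$ with an explicit
threshold, and it is necessary and sufficient up to an absolute constant factor.
For $\sqrt n\ll k\ll n$ and comparable weights $d-m_i$ the factor tends to $1$,
and in this region the effective and movable cones are asymptotic to an explicit
round cone. In particular, for $4\le k\ll n$ the Waldschmidt constant of $n+k$
very general points exceeds $1+2/n$ by a term of exact order $k^{1/2}n^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, with $n\ge2$. Fix $s$ general points of $\PP^n$ and write
$\LL=\LL_{n,d}(m_1,\dots,m_s)$ for the system of degree $d$ hypersurfaces having
multiplicity at least $m_i$ at the $i$-th point. We ask when $\LL$ is non-empty.
For very general points, the asymptotic form of the question is to describe the
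pseudoeffective cone $\Eff(X)$ of the blow-up $X$, together with the closed
movable cone $\Mov(X)$.

We begin with what is known. For $s=n+3$ the rays of the effective cone were
found by Castravet and Tevelev \cite{CT}. Brambilla, Dumitrescu and Postinghel
\cite[Theorems 5.1 and 5.3]{BDP} characterised the non-empty systems by linear
inequalities and obtained the facets of both cones. Their conjectural dimension
formula was proved in \cite{LPS}. Eight points in $\PP^4$ and in $\PP^3$ are
treated in \cite{CCF} and \cite{SX}. For $s=n+4$ and any $n$, Araujo, Castravet,
Kaur and Martinelli \cite{ACKM}, answering a question of \cite{BDPS}, described
the part of the two cones that lies in the half-space $\sum m_i\le(n+1)d$.

For large $n$ the effective cone extends far beyond this half-space, and our aim
is to locate its boundary. Set
\[
r=s-n-1,\qquad a_i=d-m_i,\qquad \ell=\sum_{i=1}^s a_i-2d=(s-2)d-\sum_{i=1}^s m_i .
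\]
We call the $a_i$ the \emph{weights} and $\ell$ the \emph{level} of $\LL$. A
non-empty system has non-negative weights, and we order them so that
$a_1\ge\dots\ge a_s\ge0$. Define
\begin{equation}\label{threshold}
\Lambda_r(a)=\min_{0\le j\le s}\bigl(a_1+\dots+a_j+2\sqrt r\,\sigma_j\bigr),
\qquad \sigma_j^2=\frac13\sum_{i>j}a_i(a_i+2).
\end{equation}
Our main result, Theorem \ref{main}, states that for every $n$, every $s\ge n+4$
and all multiplicities,
\[
\ell\ge\Lambda_r(a)\quad\Longrightarrow\quad \LL\ne\emptyset
\quad\Longrightarrow\quad \ell\ge\tfrac1{14}\Lambda_r(a).
\]
Moreover $\frac1{14}$ can be replaced by $1-o(1)$ when $s=o(r^2)$ and
$ra_1^2=o(\sum a_i^2)$. These statements concern individual linear systems, not
only their large multiples. Their counterparts for $\Eff(X)$ and $\Mov(X)$ are in
Theorem \ref{cones}.

The first implication is an elementary count; the substance lies in the
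converse. It is of interest when $r$ is small compared with $s$. For equal
weights it places the boundary of the effective cone where $\ell/d$ has order
$\sqrt{r/s}$, whereas the half-space above is $\ell/d\ge r-2$. The converse is
false for $s=n+3$ with any constant (Remark \ref{n+3}), so a quadratic condition
on the weights appears precisely at $n+4$ points.

We do not obtain an exact description of the cones, even for $s=n+4$. In that
case Gale duality suggests the boundary $\ell^2=\sum a_i^2$. We prove the bound
$\ell^2\ge\frac13\sum a_i^2-2a_1^2$, and we show that the suggested boundary is
wrong for large $n$ (Proposition \ref{not nef}).

The plan of the paper is the following. In Section \ref{sec level} we pass to
the Gale dual description and prove the sufficient condition. In Section
\ref{sec plane} we attach a plane curve to each hypersurface with $n+4$ multiple
points. In Section \ref{sec vanishing} we prove the vanishing lemma that gives
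the sharp constant. Section \ref{sec cones} contains the main theorems, and
Section \ref{sec consequences} some consequences and a conjecture.

\section{The level of a linear system}\label{sec level}

Throughout, $r\ge1$ and $|\cdot|$ is the Euclidean norm of a vector. In Sections
\ref{sec level}--\ref{sec vanishing}, $d$ and the $a_i$ are non-negative
integers. We allow $a_i>d$; a negative multiplicity imposes no condition.

\subsection{The Gale dual description}

Let $R(a)\subset\CC[t_1,\dots,t_s]$ be the space of polynomials of degree at most
$a_i$ in $t_i$ for each $i$, and let $\partial_i=\partial/\partial t_i$.

\begin{definition}
The pair $(d,a)$ is \emph{$r$-effective} if for every $q_1,\dots,q_s\in\CC^r$
there is a non-zero $f\in R(a)$, homogeneous of degree $d$, such that
\begin{equation}\label{eq}
\sum_{i=1}^s(\partial_if)\,q_i=0 .
\end{equation}
\end{definition}

The next lemma is the usual dictionary between fat points, Nagata's invariants
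and inverse systems; see \cite{EI,Mu,StX}.

\begin{lemma}\label{dictionary}
The system $\LL$ is non-empty if and only if $(d,a)$ is $r$-effective.
\end{lemma}

\begin{proof}
Lift the points to vectors $p_i\in\CC^{n+1}$. A form $F$ of degree $d$ has
multiplicity at least $d-a_i$ at $p_i$ if and only if $\partial_{p_i}^{a_i+1}F=0$.
So $F\mapsto F(\sum t_ip_i)$ identifies the forms in $\LL$ with the forms of
degree $d$ in $R(a)$ that are invariant under translation by
$V=\{t:\sum t_ip_i=0\}$. If $V$ is spanned by the columns of the matrix with rows
$q_i$, this invariance is \eqref{eq}. General points correspond to general $q_i$.
By semicontinuity, if \eqref{eq} has a non-zero solution for general $q_i$, it
has one for all $q_i$.
\end{proof}

The space $R(a)$ is the tensor product of the irreducible representations of
$SU(2)$ of dimensions $a_i+1$. An invariant Hermitian product has orthonormal
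basis
\[
v_h=\prod_i\binom{a_i}{\alpha_i}^{1/2}t_i^{\alpha_i},\qquad
h_i=a_i-2\alpha_i,\quad 0\le\alpha_i\le a_i .
\]
Writing $e_i$ for the standard basis of $\RR^s$, we have
$\partial_i^*=a_it_i-t_i^2\partial_i$ and
\begin{equation}\label{shift}
\partial_iv_h=\sqrt{\pi_i(h_i+1)}\;v_{h+2e_i},\qquad
\pi_i(y)=\tfrac14\bigl((a_i+1)^2-y^2\bigr).
\end{equation}
The monomials of degree $d$ are those with $\sum h_i=\ell$. A non-zero form of
degree $d$ killed by $\sum\partial_i$ is a highest weight vector of weight $\ell$.
In particular every $r$-effective pair has $\ell\ge0$.

\begin{remark}\label{n+3}
For $s=n+3$ the inequalities of \cite[Theorem 5.1]{BDP} become $0\le a_i\le\ell$
and $d\le t\ell+\sum_{i\in I}a_i$, where $I$ has $n-2t+1$ elements. The secant
hypersurface $\LL_{2t,t+1}(t^{2t+3})$ has level $1$ and all weights equal to $1$.
Thus for $r=2$ the ratio $\ell/\Lambda_r(a)$ can be arbitrarily small on non-empty
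systems.
\end{remark}

\subsection{A sufficient condition}

The following count is in the spirit of Fr\"oberg's inequality \cite{Fr}.

\begin{proposition}\label{existence}
If $(d,a)$ is not $r$-effective, then $\ell+2\le\Lambda_r(a)$.
\end{proposition}

\begin{proof}
Choose $q_i$ for which \eqref{eq} has no non-zero solution of degree $d$. Make
$\mathcal A=\CC[x_1,\dots,x_s]/(x_i^{a_i+1})$ a module over
$\mathcal P=\CC[y_1,\dots,y_r]$ by $y_\mu\mapsto\sum_iq_{i\mu}x_i$. By duality the
ring $\mathcal A/(y_1,\dots,y_r)\mathcal A$ vanishes in degree $d$, hence in all
higher degrees. So $\mathcal A$ is generated over $\mathcal P$ in degrees at most
$d-1$.

Fix $\tau>0$. For a non-zero finite-dimensional graded space $N$ put
\[
\beta(N)=\frac{\sum_j je^{-\tau j}\dim N_j}{\sum_je^{-\tau j}\dim N_j}.
\]
We claim that $\beta(\mathcal P/I)\le r/\tau$. Passing to an initial ideal, we may
take $I$ monomial, and we weight the monomials outside $I$ by $e^{-\tau\deg}$.
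When the other exponents are fixed, each exponent ranges over an initial
interval of integers, so its mean is at most $1/(e^\tau-1)\le1/\tau$. This proves
the claim. Filtering $\mathcal A$ by cyclic modules, we get
$\beta(\mathcal A)\le d-1+r/\tau$.

On the other hand $\beta(\mathcal A)=\sum\beta_i$, where $\beta_i\ge0$ and
\[
\beta_i=\frac{a_i}2-\frac{a_i+1}2\coth\frac{(a_i+1)\tau}2+\frac12\coth\frac\tau2
\ \ge\ \frac{a_i}2-\frac{\tau a_i(a_i+2)}{12}.
\]
The inequality holds because $x\coth x=1+\sum_{m\ge1}2x^2/(x^2+m^2\pi^2)$ has
derivative at most $1/3$ with respect to $x^2$. Using it for $i>j$, we obtain
\[
\ell+2\le a_1+\dots+a_j+2r/\tau+\tau\sigma_j^2/2 .
\]
Now take the infimum over $\tau$ and $j$.
\end{proof}

\section{Tangent cones and plane curves}\label{sec plane}

In this section $r=3$ and $q_i=(1,z_i,w_i)$. We map the plane to $\CC^s$ by the
slopes of the lines to the points $(z_i,w_i)$. A solution $f$ of \eqref{eq} may
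vanish on the image, so we use its tangent cone along the image.

\begin{lemma}[Plane curve lemma]\label{plane}
Assume that the $z_i$ are distinct, and let $0\ne f\in R(a)$ be a homogeneous
solution of \eqref{eq} of degree $d$. Then there are integers $0\le b_i\le a_i$
with $|b|^2\ge\frac13|a|^2$, and a non-zero polynomial $G(x,y)$ of degree at most
$\ell$ with multiplicity at least $b_i$ at $(z_i,w_i)$ for every $i$.
\end{lemma}

\begin{proof}
Put $t_i(x,y)=(y-w_i)/(x-z_i)$, and let $\nu\ge0$ be the multiplicity of $f$ at
$t(x,y)$ for general $(x,y)$. For a multi-index $\alpha$ with $\sum\alpha_i=\nu$,
consider the rational function
\[
G_\alpha(x,y)=(\partial^\alpha f)(t(x,y))\prod_i(x-z_i)^{a_i-2\alpha_i}.
\]

\emph{Step 1: $G_\alpha$ is a polynomial.} Poles can occur only along the lines
$x=z_i$. Fix $i$, replace the coordinate $t_i$ by $t_i'=1/t_i$, and let
$\tilde f=(t_i')^{a_i}f$. This is a polynomial in the new coordinates. At a
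general point $t(x,y)$ all derivatives of $f$ of order less than $\nu$ vanish.
So the chain rule shows that the $\alpha$-th derivative of $\tilde f$ in the new
coordinates equals $\pm(t_i')^{a_i-2\alpha_i}\partial^\alpha f$ there. At the
generic point of the line $x=z_i$ the new coordinates are regular, and $t_i'$ is
$x-z_i$ times a unit. Hence $G_\alpha$ has no pole along this line.

\emph{Step 2: $\deg G_\alpha\le\ell$.} Let $(x,y)=\rho(x_0,y_0)$ with $x_0\ne0$ and
$\rho\to\infty$. Then
\[
t_i(x,y)=\frac yx+\frac y{x^2}z_i-\frac1xw_i+O(\rho^{-2}).
\]
The form $\partial^\alpha f$ has degree $d-\nu$ and is invariant under translation
by $(1,\dots,1)$, $z$ and $w$. Its value at $t(x,y)$ is therefore
$O(\rho^{-2(d-\nu)})$. So $\deg G_\alpha\le\sum a_i-2\nu-2(d-\nu)=\ell$.

\emph{Step 3: $G_\alpha$ has multiplicity at least $a_i-\alpha_i$ at $(z_i,w_i)$.}
Use the chart $x=z_i+u$, $y=w_i+uv$ of the blow-up of this point. Then $t_i=v$.
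For $j\ne i$ we have $\partial t_j/\partial v=u\xi_j$, where $t_j$ and $\xi_j$ are
regular along $u=0$. If $\sum\gamma_j=\nu-1$, then $(\partial^\gamma f)(t)$ vanishes
identically, and differentiating in $v$ gives
\[
(\partial^{\gamma+e_i}f)(t)=-u\sum_{j\ne i}\xi_j\,(\partial^{\gamma+e_j}f)(t).
\]
By induction on $\alpha_i$, $(\partial^\alpha f)(t)$ is divisible by $u^{\alpha_i}$.
Hence $G_\alpha$ is divisible by $u^{a_i-\alpha_i}$.

\emph{Step 4: the choice of $\alpha$.} Let $f_0$ be the part of degree $\nu$ of the
Taylor expansion of $f$ at a general point $t(x,y)$. It is a non-zero element of
$R(a)$ killed by $\sum\partial_i$. So the vectors $(\sum\partial_i^*)^mf_0$, $m\ge0$,
span a subrepresentation $U$. Every monomial occurring in an element of $U$ is
divisible by a monomial of $f_0$.

The diagonal entries of the orthogonal projection onto $U$, divided by $\dim U$,
define a probability distribution on the monomials $t^\gamma$ occurring in $U$.
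The projection commutes with $SU(2)$, so by Schur's lemma its partial trace on the
$i$-th tensor factor is scalar. Thus $\gamma_i$ is uniformly distributed on
$\{0,\dots,a_i\}$, and $(a_i-\gamma_i)^2$ has mean $a_i(2a_i+1)/6\ge a_i^2/3$. Some
$t^\gamma$ occurring in $U$ therefore satisfies $|a-\gamma|^2\ge\frac13|a|^2$. Choose
a monomial $t^\alpha$ of $f_0$ dividing $t^\gamma$, and take $b=a-\alpha$ and
$G=G_\alpha$.
\end{proof}

We combine this with an inequality of Xu \cite{Xu}: if an integral plane curve
of degree $e$ has multiplicities $\mu_i$ at very general points, then
$e^2\ge|\mu|^2-\mu_j$ for every $j$ with $\mu_j>0$.

\begin{corollary}\label{r=3}
If \eqref{eq} has a non-zero homogeneous solution of degree $d$ in $R(a)$ for very
general $(z_i,w_i)$, then
\[
\ell\ge|a|/\sqrt6\qquad\text{and}\qquad \ell^2\ge\tfrac13|a|^2-2a_1^2 .
\]
\end{corollary}

\begin{proof}
Take $b$ and $G$ from Lemma \ref{plane}. We have $\ell\ge0$, so we may assume
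$a\ne0$. Put $K^2=|b|^2+\min(|b|^2,2a_1^2)$ with $K>0$. We claim that
$\sum b_i\mu_i\le Ke$ for every integral curve as above.

Let $I=\{i:\mu_i>0\}$ have $m$ elements. The claim is clear if $m\le1$. If $m\ge2$,
then $\min_I\mu_i\le|\mu|^2/m$, so Xu's inequality gives $|\mu|^2\le\frac m{m-1}e^2$.
Therefore
\[
\Bigl(\sum b_i\mu_i\Bigr)^2\le\Bigl(1+\frac1{m-1}\Bigr)e^2\sum_{i\in I}b_i^2\le K^2e^2,
\]
because $\sum_Ib_i^2\le\min(|b|^2,ma_1^2)$. Summing the claim over the irreducible
factors of $G$, we get $|b|^2\le K\ell$. Hence $\ell^2\ge|b|^2/2$ and
$\ell^2\ge|b|^2-2a_1^2$.
\end{proof}

\section{Vanishing lemma}\label{sec vanishing}

In this section we show that the coefficient $2$ in \eqref{threshold} is sharp.
We use a weighted commutator identity of Bochner--Kodaira type, localised where
the commutator is negative. For differential operators these ideas go back to
H\"ormander \cite{Ho1,Ho2}. Here the commutator is essentially the matrix
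$\sum h_iq_iq_i^*$, and we choose the $q_i$ so as to control its spectrum for all
$h$ at once.

We write $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix. For unit column
vectors $q_i\in\CC^r$, put
\[
P_i=q_iq_i^*-\tfrac1rI,\qquad M(u)=\sqrt r\sum_iu_iP_i .
\]

\subsection{The choice of the vectors}

\begin{lemma}\label{vectors}
There is an absolute constant $C_0\ge1$ with the following property. For each
$\eps>0$ there are $\kappa,\delta\in(0,\frac12]$ such that, whenever
$r\le s\le\delta r^2$, some unit vectors $q_1,\dots,q_s\in\CC^r$ satisfy:
\begin{enumerate}
\item[(a)] $|\sum c_iq_i|^2\le C_0\frac sr|c|^2$ and $\|\sum c_iP_i\|^2\le C_0|c|^2$ for
all $c\in\CC^s$;
\item[(b)] for every unit vector $u\in\RR^s$ with $\max|u_i|\le\delta/\sqrt r$, the
matrix $M(u)$ has at least $\kappa r$ eigenvalues in $[-3,-2+\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $r\ge1/\delta$. Choose the $q_i$ independently and uniformly on the unit
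sphere. We show that (a) and (b) hold with probability tending to $1$ as
$\delta\to0$.

(a) It suffices to treat real $c$. The first inequality is the norm bound for a
matrix with independent isotropic subgaussian rows \cite[Theorem 4.6.1]{Ve}. For
the second we use the following case of \cite[Theorem 1]{ALPT}. Take $m$
independent random vectors of $\RR^m$, of length at most $K\sqrt m$, whose
one-dimensional marginals have subexponential norm at most $K$. Then the matrix
with these columns has operator norm $O(K\sqrt m)$, with probability tending to
$1$ as $m\to\infty$.

We apply this to $m=r^2-1\ge s$ independent copies of $rP_i$ in the space of
traceless Hermitian matrices. Let $Z$ be such a matrix, with $\|Z\|=1$ and
eigenvalues $\zeta_j$, and let $g$ be a standard complex Gaussian vector. Then
$\tr(rP_iZ)$ is distributed as the conditional mean of $g^*Zg$ given $g/|g|$, and
$g^*Zg$ is distributed as $\sum\zeta_j(|g_j|^2-1)$. By the inequalities of Jensen and
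Bernstein, $K$ can be taken to be absolute.

(b) We first show, as in \cite{BY}, that the mean spectral distribution of $M(u)$
tends to the semicircle law on $[-2,2]$ as $\delta\to0$, uniformly in $r,s,u$. In
\[
\tfrac1r\,\EE\tr M(u)^p=r^{p/2-1}\sum u_{i_1}\cdots u_{i_p}\,\EE\tr(P_{i_1}\cdots P_{i_p}),
\]
sort the terms by the partition of $\{1,\dots,p\}$ into blocks of equal indices, and
let $b$ be the number of blocks. Partitions with a singleton contribute zero.

The mean of $(q_iq_i^*)^{\otimes m}$ is the sum of the $m!$ permutation operators
divided by $r(r+1)\cdots(r+m-1)$. Also, the product of a $p$-cycle and a permutation
with at least $b$ cycles has at most $p+1-b$ cycles. Hence
$\EE\tr(P_{i_1}\cdots P_{i_p})=O_p(r^{1-b})$; the terms $I/r$ respect this bound, since
each removes at most one block. So a partition without singletons contributes
$O_p(\delta^{p-2b})$. Finally $\EE(P_i\otimes P_i)=(\mathsf F-I/r)/(r^2+r)$, where
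$\mathsf F$ exchanges the factors. Thus a pairing contributes $1+o(1)$ if it is
non-crossing and $o(1)$ otherwise. The limits are the moments of the semicircle
law.

Fix a smooth $1$-Lipschitz function $0\le\chi\le1$, supported in $[-3,-2+\eps]$,
whose semicircle integral $4\kappa$ is positive. Put $\Phi(u)=\tr\chi(M(u))$. For
small $\delta$ we have $\EE\Phi(u)\ge3\kappa r$. The gradient of $\Phi(u)$ with
respect to $q_i$ has length at most $2\sqrt r|u_i|$. So $\Phi(u)$ is
$2\sqrt r$-Lipschitz on the product of the spheres, which has Ricci curvature
$2r-2$. By concentration of measure \cite[Chapter 2]{Le}, $\Phi(u)<2\kappa r$ has
probability at most $e^{-c\kappa^2r^2}$, with $c>0$ absolute.

By (a), $|\Phi(u)-\Phi(u')|\le\sqrt r\,\|M(u-u')\|\le\sqrt{C_0}\,r|u-u'|$. The set of
admissible $u$ contains a $\kappa/\sqrt{C_0}$-net with at most $(3\sqrt{C_0}/\kappa)^s$
elements. Since $s\le\delta r^2$, a union bound gives $\Phi(u)\ge\kappa r$ for all
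admissible $u$, with probability tending to $1$.
\end{proof}

\subsection{The commutator estimate}

Write $\sigma=\sigma_0$, so that $3\sigma^2=\sum a_i(a_i+2)$.

\begin{lemma}[Vanishing lemma]\label{vanishing}
For each $\eps>0$ there is $\delta>0$ such that every $r$-effective pair with
$s\le\delta r^2$ and $0<a_1\sqrt r\le\delta\sigma$ satisfies
$\ell\ge(2-\eps)\sqrt r\,\sigma$.
\end{lemma}

\begin{proof}
We may assume $1/\eps\ge3+\sqrt{C_0}$. Implied constants depend only on $\eps$, and
$\delta$ is small in terms of $\eps$. Discard the variables with $a_i=0$. Then
\[
s\le\sigma^2\le|a|^2\le3\sigma^2,\qquad 1/\delta\le r\le s,\qquad\sqrt r\le\delta\sigma .
\]
Take $\kappa$ and the $q_i$ from Lemma \ref{vectors}, applied with $\eps/8$, and let
$f\ne0$ be a solution of \eqref{eq} of degree $d$. Suppose that
$\ell'=\ell/(\sqrt r\sigma)$ lies in $[0,2-\eps]$. For each index $h$ of a basis
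vector, define
\begin{gather*}
x(h)=\frac{|h|^2}{\sigma^2}-1\in[-1,2],\qquad
W(h)=\frac{\sqrt r\,\sigma}{12\eps}\,x(h)^2,\\
A(h)=\Bigl(\ell'-\frac{2x(h)^2}\eps\Bigr)I+\frac{M(h)}\sigma .
\end{gather*}

\emph{Step 1: the negative spectrum of $A(h)$.} We claim that each $A(h)$ has at
least $\kappa r$ eigenvalues in $J=[-10/\eps,-\eps/4]$. If $|h|\ge\sigma/2$, apply (b)
to $h/|h|$. We find $\kappa r$ eigenvalues that are at least $-8/\eps-6$ and at most
\[
2-\eps-\frac{2x^2}\eps-2\sqrt{1+x}+\frac\eps4
\ \le\ -\frac{3\eps}4+2|x|-\frac{2x^2}\eps\ \le\ -\frac\eps4 .
\]
If $|h|<\sigma/2$, then $1/\eps\le2x^2/\eps\le2/\eps$. By (a), at least half of the
eigenvalues of $M(h)/\sigma$ have modulus at most $\sqrt{C_0}$, and the claim follows
again.

Fix a smooth function $0\le\phi\le1$, equal to $1$ on $J$ and with compact support in
$(-\infty,0)$. Put $T(h)=\phi(A(h))$. Then
\begin{equation}\label{negative}
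\tr\bigl(T(h)^2A(h)\bigr)\le-\kappa\eps r/4 .
\end{equation}
By Fourier inversion and Duhamel's formula, for Hermitian $A$ and $Z$ we have
$\phi(A+Z)=\phi(A)+\mathcal D_A(Z)+O(\|Z\|^2)$. Here $\mathcal D_A$ is a complex linear
map on matrices with $\|\mathcal D_A(Z)\|=O(\|Z\|)$. Since
$A(h-2e_i)-A(h)=-\frac{2\sqrt r}\sigma P_i+O(a_i/\sigma^2)I$, we obtain
\begin{equation}\label{taylor}
\begin{gathered}
T(h-2e_i)-T(h)=-\frac{2\sqrt r}\sigma\,\mathcal D_{A(h)}(P_i)+R_i(h),\\
\|R_i(h)\|=O\Bigl(\frac r{\sigma^2}+\frac1\sigma\Bigr).
\end{gathered}
\end{equation}
In particular $\|T(h-2e_i)-T(h)\|=O(\delta)$.

\emph{Step 2: the identity.} View $W$ as a diagonal operator and put
$B_i=e^{-W}\partial_ie^W$. Scale $f$ so that $\psi=e^{-W}f=\sum\psi(h)v_h$ is a unit
vector. Then $\sum(B_i\psi)\otimes q_i=0$. Define
\[
\Psi_i=\sum_h\psi(h)\,v_h\otimes q_i^*T(h),
\]
and let the $B_i$ act on the first factor. We have
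\begin{equation}\label{identity}
0\le\Bigl|\sum_jB_j^*\Psi_j\Bigr|^2=S_1+S_2+S_3,
\end{equation}
where
\begin{gather*}
S_1=\sum_i\langle[B_i,B_i^*]\Psi_i,\Psi_i\rangle,\qquad
S_2=\sum_{i\ne j}\langle[B_i,B_j^*]\Psi_j,\Psi_i\rangle,\\
S_3=\sum_{i,j}\langle B_i\Psi_j,B_j\Psi_i\rangle .
\end{gather*}

\emph{Step 3: the sum $S_1$.} By \eqref{shift}, $[B_i,B_i^*]v_h=\eta_iv_h$ with
\[
\eta_i=\pi_i(h_i-1)e^{2W(h-2e_i)-2W(h)}-\pi_i(h_i+1)e^{2W(h)-2W(h+2e_i)} .
\]
Put $\lambda=\sqrt r\,x(h)/(6\eps\sigma)$, so that $\lambda a_i=O(\delta)$. Then
\[
W(h\pm2e_i)-W(h)=4\lambda(1\pm h_i)+O(\sqrt r\,a_i^2/\sigma^3)=O(\delta).
\]
The function $\pi_i(y)(e^{-8\lambda y}-1+8\lambda y)$ has derivative
$O(\lambda^2a_i^3)$ for $|y|\le a_i+1$. By the mean value theorem,
\[
\eta_i=h_i+4\lambda\bigl(a_i(a_i+2)-3h_i^2\bigr)+O(\delta\sqrt r\,a_i^2/\sigma).
\]
Thus $|\eta-h|=O(\delta\sigma)$. If $\psi(h)\ne0$, then $\sum h_i=\ell$, and so
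\[
\sum\eta_i=\sqrt r\,\sigma\bigl(\ell'-2x^2/\eps+O(\delta)\bigr).
\]
Using (a) we get $\sum\eta_iq_iq_i^*=\frac\sigma{\sqrt r}(A(h)+A')$ with
$\|A'\|=O(\delta\sqrt r)$. Together with \eqref{negative} and $\|T(h)^2\|\le\sqrt r$,
this gives
\[
S_1=\sum_h|\psi(h)|^2\tr\Bigl(T(h)^2\sum_i\eta_iq_iq_i^*\Bigr)
\le\sqrt r\,\sigma\bigl(-\kappa\eps/4+O(\delta)\bigr).
\]

\emph{Step 4: the sum $S_2$.} Let $i\ne j$ and $h'=h+2e_i-2e_j$. Each of
$B_iB_j^*v_h$ and $B_j^*B_iv_h$ is $\partial_i\partial_j^*v_h$ times an exponential. The
two exponents are $O(\delta)$, and their difference is
\[
2\bigl(W(h+2e_i)+W(h-2e_j)-W(h)-W(h')\bigr)=O(\sqrt r\,a_ia_j/\sigma^3).
\]
Hence $[B_i,B_j^*]v_h=O(\sqrt r\,\sigma\,\omega_i\omega_j)\,v_{h'}$, where
$\omega_i=a_i^2/\sigma^2$. In $S_2$ this coefficient is multiplied by
$\psi(h)\overline{\psi(h')}\,q_j^*T(h)T(h')q_i$. We use
$2|\psi(h)\psi(h')|\le|\psi(h)|^2+|\psi(h')|^2$, and replace $T(h)T(h')$ by $T(h)^2$ or
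$T(h')^2$ respectively, with error $O(\delta)$. As $\sum\omega_i\le3$, we obtain
\[
|S_2|\le O(\sqrt r\,\sigma)\Bigl(\delta+\max_h\sum_{i,j}\omega_i\omega_j\,|q_j^*T(h)^2q_i|\Bigr).
\]
Put $Q=\sum\omega_iq_iq_i^*$. By Cauchy--Schwarz the last sum is at most
$3\bigl(\tr(T^2QT^2Q)\bigr)^{1/2}\le3\|Q\|$. By (a),
$\|Q\|^2\le9/r+C_0|\omega|^2=O(1/r)$. So $S_2=O(\sqrt\delta\,\sqrt r\,\sigma)$.

\emph{Step 5: the sum $S_3$.} Write $B_i\psi=\sum_hc_i(h)v_h$, and consider the
three-index tensors
\[
Y(h)=\sum_ic_i(h)\,q_i\otimes T(h-2e_i).
\]
Here $c_i(h)=0$ if $h-2e_i$ is out of range. In coordinates,
\[
S_3=\sum_h\sum_{\mu,\nu,\rho}Y_{\mu\nu\rho}(h)\overline{Y_{\nu\mu\rho}(h)},
\]
so $|S_3|\le\sum_h|Y(h)|^2$. Since $\sum_ic_i(h)q_i=0$, we may replace $T(h-2e_i)$ in
$Y(h)$ by the difference \eqref{taylor}. Apply the second inequality of (a) to the
linear term, for each coordinate of the $q_i$. Apply the first inequality of (a) to
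the remainder, for each entry of the $R_i$. This yields
\[
|Y(h)|^2\le O\Bigl(\frac r{\sigma^2}+\frac sr\Bigl(\frac{r^2}{\sigma^4}+\frac1{\sigma^2}\Bigr)\Bigr)\sum_i|c_i(h)|^2
=O\Bigl(\frac r{\sigma^2}\Bigr)\sum_i|c_i(h)|^2,
\]
because $s\le\sigma^2$ and $s\le r^2$. The operator $B_i$ has norm $O(a_i)$, so
$\sum_{h,i}|c_i(h)|^2=O(\sigma^2)$. Hence $S_3=O(r)=O(\delta\sqrt r\,\sigma)$.

Now \eqref{identity} gives $0\le-\kappa\eps/4+O(\sqrt\delta)$, which is false for
small $\delta$.
\end{proof}

\section{Effective and movable cones}\label{sec cones}

We can now prove the criterion announced in the introduction.

\begin{theorem}[Effectivity Theorem]\label{main}
Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be based at $s\ge n+4$ general points, with
$d\ge0$ and $m_1\le\dots\le m_s\le d$.
\begin{enumerate}
\item[(I)] If $\ell\ge\Lambda_r(a)$, then $\LL$ is non-empty.
\item[(II)] If $\LL$ is non-empty, then $\ell\ge\frac1{14}\Lambda_r(a)$ and
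$\ell^2\ge\frac13|a|^2-2a_1^2$.
\item[(III)] For every $\eps>0$ there is $\delta>0$, depending only on $\eps$, such
that if $\LL$ is non-empty and
\begin{equation}\label{range}
s\le\delta r^2,\qquad ra_1^2<\delta|a|^2,
\end{equation}
then $\ell\ge(1-\eps)\Lambda_r(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{dictionary} throughout. Part (I) follows from Proposition
\ref{existence}. Part (III) follows from Lemma \ref{vanishing}, since
$|a|^2\le3\sigma^2$ and $\Lambda_r(a)\le2\sqrt r\sigma$. The second inequality of (II)
is Corollary \ref{r=3}, since an $r$-effective pair is $3$-effective.

For the first inequality of (II), put $g=\lfloor r/3\rfloor$, so that $r\le5g$. Split
the indices into their $g$ residue classes modulo $g$, and let
$a^{(j)}=(a_j,a_{j+g},\dots)$ for $1\le j\le g$. For $i\equiv j$, take $q_i$ to be a
very general vector $(1,z_i,w_i)$ in the $j$-th summand of
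$(\CC^3)^g\subseteq\CC^r$.

Then \eqref{eq} splits into $g$ systems in disjoint sets of variables. So it has a
non-zero multihomogeneous solution, of degrees $d_j$ with $\sum d_j=d$. Giving
general values to the variables outside the $j$-th class, we get a non-zero
solution of the $j$-th system. Since levels add, Corollary \ref{r=3} gives
\[
\sqrt6\,\ell\ge\sum_{j=1}^g|a^{(j)}| .
\]
We have $|a^{(j)}|\ge a_j$. As the weights are non-increasing integers, we also have
$g|a^{(j)}|^2\ge\sum_{i>g}a_i^2\ge\sigma_g^2$. Hence $\sqrt6\,\ell$ is an upper bound
for both $a_1+\dots+a_g$ and $\sqrt g\,\sigma_g$, and
\[
\Lambda_r(a)\le a_1+\dots+a_g+2\sqrt{5g}\,\sigma_g\le(\sqrt6+2\sqrt{30})\,\ell\le14\,\ell .
\qedhere
\]
\end{proof}

\subsection{Cones of divisors}

Define the weights and the level of a real class $D=dH-\sum m_iE_i$ on $X$ by the
same formulas, and set
\[
\widehat\Lambda_r(a)=\lim_{N\to\infty}\frac{\Lambda_r(Na)}N
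=\min_{0\le j\le s}\Bigl(a_1+\dots+a_j+\Bigl(\frac{4r}3\sum_{i>j}a_i^2\Bigr)^{1/2}\Bigr).
\]

\begin{theorem}\label{cones}
Let $X$ be the blow-up of $\PP^n$ at $s\ge n+4$ very general points, and let $D$ be
a real class with $d\ge0$ and $m_1\le\dots\le m_s\le d$.
\begin{enumerate}
\item[(I)] If $\ell\ge\widehat\Lambda_r(a)$, then $D\in\Eff(X)$. If
$\ell\ge\widehat\Lambda_{r+1}(a)$ and all $m_i\ge0$, then $D\in\Mov(X)$.
\item[(II)] If $D\in\Eff(X)$, then $\ell\ge\frac1{14}\widehat\Lambda_r(a)$ and
$\ell^2\ge\frac13|a|^2-2a_1^2$. If moreover \eqref{range} holds, then
$\ell\ge(1-\eps)\widehat\Lambda_r(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (II) follows from Theorem \ref{main} by homogeneity and continuity, because
$\widehat\Lambda_r\le\Lambda_r$.

In (I) we may assume $d>0$. Lower $d$ slightly, keeping the weights fixed, and
approximate by a rational class. This makes the inequality strict, and
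Proposition \ref{existence} then applies to large multiples. The first assertion
follows.

Under the second hypothesis these multiples are $(r+1)$-effective. By the proof of
Lemma \ref{dictionary}, each corresponding system contains a cone with vertex at any
prescribed point of $\PP^n$. A fixed component would be a cone with every point as
a vertex, which is impossible. The general member of a non-empty system has
multiplicity exactly $\max(m_i,0)$ at the $i$-th point \cite[Lemma 2.1]{BDP}. Its
strict transform is therefore movable, and after rescaling these classes tend to
$D$.
\end{proof}

\begin{remark}
We have $\widehat\Lambda_{r+1}\le(1+1/r)^{1/2}\widehat\Lambda_r$. Moreover
$\widehat\Lambda_r(a)=(4r/3)^{1/2}|a|$ when $4ra_1^2\le3|a|^2$, because removing the
first $j$ weights lowers $|a|$ by at most $a_1(a_1+\dots+a_j)/|a|$. So in the region
\eqref{range}, among classes with $0\le m_i\le d$, both cones are asymptotic as
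$\delta\to0$ to the round cone
\[
(s-2)d-\sum_im_i\ \ge\ \Bigl(\frac{4(s-n-1)}3\sum_i(d-m_i)^2\Bigr)^{1/2}.
\]
\end{remark}

\section{Consequences and a conjecture}\label{sec consequences}

\subsection{Homogeneous linear systems}

The \emph{Waldschmidt constant} $\widehat\alpha(n,s)$ is the least real $d$ such that
$dH-\sum E_i\in\Eff(X)$. For $s=n+2$ and $s=n+3$ it is known exactly, and it equals
$1+2/n+O(n^{-2})$; see \cite{BDP,NT}.

\begin{corollary}\label{waldschmidt}
Let $n\to\infty$, with $k\ge4$ and $k=o(n)$. Then
\[
\widehat\alpha(n,n+k)=1+\frac2n+c_{n,k}\,\frac{4\sqrt{k-1}}{\sqrt3\,n^{3/2}},
\qquad \frac1{14}-o(1)\le c_{n,k}\le1+o(1).
\]
If also $k/\sqrt n\to\infty$, then $c_{n,k}\to1$.
\end{corollary}

\begin{proof}
Let $\ell_0$ be the least level of a pseudoeffective class with all weights equal to
$1$. Then $\widehat\alpha=1+2/(s-2-\ell_0)$. Theorem \ref{cones} compares $\ell_0$ with
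$\widehat\Lambda_r=2\sqrt{rs/3}$. In particular $k=o(\ell_0)$ and $\ell_0=o(n)$, so
$\widehat\alpha-1-2/n\sim2\ell_0/n^2$.
\end{proof}

\subsection{Ideals of general forms}

\begin{corollary}
Let $e$ be the top degree of the quotient of $\CC[x_0,\dots,x_n]$ by $s\ge n+4$ general
forms, or powers of general linear forms, of degrees $a_i+1$. Then
\[
\tfrac1{14}\Lambda_r(a)\le\sum a_i-2e\le\Lambda_r(a),
\]
and under \eqref{range} one can replace $\frac1{14}$ by $1-\eps$.
\end{corollary}

\begin{proof}
For powers of linear forms the part of degree $d$ of the quotient is dual to $\LL$
\cite{EI}. So we apply Theorem \ref{main} with $d=e$ and Proposition \ref{existence}
with $d=e+1$. For general forms $e$ can only decrease. The proof of Proposition
\ref{existence} remains valid when $\mathcal A$ is a general complete intersection of
the same degrees in $s$ variables, and this gives the right-hand inequality.
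\end{proof}

For fixed $r$, the top degree predicted by Fr\"oberg's conjecture \cite{Fr} is governed
by the largest zero of the $r$-th Hermite polynomial \cite{BFSY}. The value
$2\sqrt r\sigma$ agrees with that prediction for large $r$. See \cite{BL} for recent
work on powers of general linear forms.

\subsection{The case of $n+4$ points}

In view of \cite{CCF,ACKM}, it is natural to compare $D$ with the class of degree
$\ell$ and multiplicities $a_i$ on the plane blown-up at the Gale dual points. One
might hope that this class is nef whenever $D$ is effective, which would force
$\ell\ge|a|$. This is not so. Let $\ell_0$ be as in the proof of Corollary
\ref{waldschmidt}.

\begin{proposition}\label{not nef}
There is $c<1$ such that $\sqrt{s/3-2}\le\ell_0\le c\sqrt s$ for $s=n+4$ and all large
$n$.
\end{proposition}

\begin{proof}
The lower bound is in Theorem \ref{cones}. For the upper bound, let $u_N(d)$ be the
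dimension of the space of solutions of \eqref{eq} of degree $d$, for general
$q_i\in\CC^2$ and all weights equal to $N$. This is the affine dimension of a system
with $s$ points in $\PP^{s-3}$. Take $d=\lfloor Ny\rfloor$, where $s$ is large and
$2\le s-2y\le\sqrt s$. The system is non-empty by Remark \ref{n+3}. The formula of
\cite[Section 6]{BDP}, proved in \cite{LPS}, reads
\[
u_N(d)=\sum_{j+2t\le s-3}(-1)^j\binom sj\binom{s-3+d-jN-t(sN-2d)-j-2t}{s-3}.
\]
Here $j,t\ge0$, and the last binomial is zero if its upper entry is less than $s-3$.

Let $g_s(x)=\frac1{(s-1)!}\sum_j(-1)^j\binom sj\max(x-j,0)^{s-1}$ be the density of a sum
of $s$ independent uniform variables on $[0,1]$. As $N\to\infty$, the quotient
$u_N(\lfloor Ny\rfloor)/N^{s-3}$ tends to
\[
v(y)=\sum_{t\ge0}g_s''\bigl(y-t(s-2y)\bigr).
\]
Put $\varsigma=\sqrt{s/12}$ and $y=s/2-\varsigma\xi$. Then
\[
v'(y)=\sum_{t\ge0}(2t+1)\,g_s'''\bigl(s/2-(2t+1)\varsigma\xi\bigr).
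\]
By Fourier inversion, $\varsigma^4g_s'''(s/2-\varsigma\xi)$ converges uniformly as
$s\to\infty$ to
\[
\theta(\xi)=(2\pi)^{-1/2}(\xi^3-3\xi)e^{-\xi^2/2}.
\]
The function $g_s'''$ is a combination of four consecutive B-splines, so it changes
sign at most three times \cite[Chapter XI]{dB}. For large $s$ it is therefore
non-negative to the left of $s/2-2\varsigma$.

Since $\theta(\sqrt3)=0<\theta(3\sqrt3)$, we can fix $\xi\in(1,\sqrt3)$ with
$\theta(\xi)+3\theta(3\xi)>0$. The terms with $t\ge2$ are non-negative, so $v'(y)>0$ for
large $s$. Hence for large $N$ there is $d>Ny$ with $u_N(d)>u_N(d-1)$. Any third
operator $\sum c_i\partial_i$ maps the solutions of degree $d$ to those of degree
$d-1$, so it has a non-zero kernel. Thus $(d,(N,\dots,N))$ is $3$-effective, and
$\ell_0\le s-2y=\xi\sqrt{s/3}$.
\end{proof}

\subsection{The remaining range}

The hypothesis $s\le\delta r^2$ is essential to the proof of Lemma \ref{vanishing}, since
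for $s\ge r^2$ the matrices $P_i$ are linearly dependent. For $r=O(\sqrt s)$ we have
found the threshold only up to a constant factor. We expect the following.

\begin{conjecture}
In Theorem \ref{main}\,(III), the condition $s\le\delta r^2$ can be replaced by
$r\ge1/\delta$.
\end{conjecture}

\end{document}
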